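# Delta method in large deviations without differentiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The delta method of Gao and Zhao (2011) transfers a large deviation principle through a Hadamard differentiable map. We replace differentiability by two weaker conditions, and prove that they are also necessary if the conclusion is to survive vanishing perturbations of the estimator. For Lipschitz maps the exact requirement is the convergence of a single family of compact sets. We then show that for a semialgebraic, or more generally o-minimal, function of a sample mean, neither differentiability nor continuity is needed. In the semialgebraic case the rate function is a minimum of finitely many branches, and it can change at the scale $\sqrt{\log n}$. Applications are given to minimum distance estimators in nonconvex models and to Wald tests of singular hypotheses.

*AMS subject classifications.* Primary 60F10, 62G20; secondary 62F12, 03C64.

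*Key words.* Contraction principle, delta method, large deviations, moderate deviations, o-minimal structure, Wald test.

## 1. Introduction

Let $X_n$ be an estimator of $\theta$, for instance a sample mean or an empirical distribution function, and suppose that $\sqrt n(X_n-\theta)$ has a limit law. Moderate deviation theory studies $r_n(X_n-\theta)$, where $r_n=\sqrt n/a_n$, $a_n\to\infty$ and $a_n/\sqrt n\to0$. The probability that this variable lies near $x$ is typically of order $\exp\{-a_n^2I(x)\}$. The rate function $I$ thus governs the errors of tests and confidence sets whose levels tend to zero. The basic results are in Dembo and Zeitouni (1998) and Ledoux (1992) for sample means, and in Wu (1994) for empirical processes.

Most statistics of interest are transforms $\Phi(X_n)$. Their limit laws come from the delta method; see Shapiro (1991), van der Vaart and Wellner (1996) and Beutner and Zähle (2016). Gao and Zhao (2011, Theorem 3.1) proved the large deviation counterpart. If $\Phi$ is Hadamard differentiable at $\theta$ tangentially to $\{I<\infty\}$, then $r_n(\Phi(X_n)-\Phi(\theta))$ satisfies the large deviation principle with rate function
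$$\inf\{I(x):\Phi'_\theta(x)=y\}.\tag{1.1}$$
Later statistical work, such as Djellout, Guillin and Samoura (2014) and Ermakov (2025), also relies on differentiability. Contraction principles for discontinuous maps have developed separately. The closest to our purpose is that of Garcia (2004), who gave sufficient conditions based on almost compactness and quasi-continuity. Kulik and Sobolieva (2016) and Mariani (2018) obtained upper and lower bounds whose rate functions need not agree.

Hadamard differentiability fails for some familiar statistics, including sparse least squares fits and Wald statistics at singular points. This raises two questions. Which maps preserve the large deviation principle? And what happens for the remaining maps, when $X_n$ is a sample mean?

We answer the first question in arbitrary metric spaces, by a necessary and sufficient condition. The theorem of Gao and Zhao is the case in which a certain set-valued derivative is single-valued. We answer the second for maps definable in an o-minimal structure. In particular, for *every* semialgebraic $\Phi$, under Cramér's condition, the moderate deviation principle holds with a rate function of the form
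$$J_\kappa(y)=\min_{0\le j\le l}\{I_j(y)+\kappa q_j\},\qquad \kappa=\lim_{n\to\infty}\frac{\log n}{2a_n^2},\tag{1.2}$$
where $0=q_0<\dots<q_l$. The branch $I_0$ corresponds to (1.1). The other branches come from thin sets that do not affect the limit law. If $a_n=o(\sqrt{\log n})$, only $I_0$ remains and Cramér's condition can be dropped. Examples show that this range is optimal in both respects.

Section 2 states the exact contraction principle, which is proved in the Appendix. Section 3 contains the delta methods. Section 4 treats functions of sample means and minimum distance estimators, and Section 5 treats Wald tests. Section 6 concludes.

## 2. An exact contraction principle

In a metric space, $B(x,\delta)$ is an open ball and $A^\delta$ is the open $\delta$-neighborhood of $A$. A *rate function* is a map $I$ into $[0,\infty]$ whose level sets $K_L=\{I\le L\}$, $L<\infty$, are compact. Fix a speed $\lambda_n\to\infty$. Maps $Z_n$, not necessarily measurable, satisfy the large deviation principle (LDP) with rate function $I$ if
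$$\liminf_n\frac1{\lambda_n}\log P_*(Z_n\in G)\ge-\inf_GI,\qquad \limsup_n\frac1{\lambda_n}\log P^*(Z_n\in C)\le-\inf_CI$$
for all open $G$ and closed $C$. Here $P_*$ and $P^*$ are inner and outer probability. A sequence $\tau_n\ge0$ is *negligible* if $\lambda_n^{-1}\log\tau_n\to-\infty$.

Let $\mathcal X,\mathcal Y$ be metric spaces, $\mathcal D_n\subset\mathcal X$ and $f_n:\mathcal D_n\to\mathcal Y$. Throughout, $n_k$ is a strictly increasing sequence of integers. Define
$$F(x)=\{y: f_{n_k}(x_k)\to y\text{ for some }n_k\text{ and some }x_k\in\mathcal D_{n_k}\text{ with }x_k\to x\},$$
$$J(y)=\inf\{I(x):y\in F(x)\}.\tag{2.1}$$
We use two conditions.

**(A)** If $x_k\in\mathcal D_{n_k}$, $x_k\to x$ and $I(x)<\infty$, then $f_{n_k}(x_k)$ has a convergent subsequence.

**(B)** If $J(y)<\infty$ and $\varepsilon>0$, there is $\eta>0$ such that, for every large $n$, some $u_n\in\mathcal X$ satisfies
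$$I(u_n)\le J(y)+\varepsilon,\qquad f_n(\mathcal D_n\cap B(u_n,\eta))\subset B(y,\varepsilon).$$

A *perturbation* of a $\mathcal D_n$-valued sequence $Z_n$ is a sequence $\pi_n(Z_n)$, where the maps $\pi_n:\mathcal D_n\to\mathcal D_n$ are Borel and $\sup_x\operatorname{dist}(\pi_n(x),x)\to0$.

**Theorem 2.1 (Exact contraction principle).** *Let $Z_n$ take values in $\mathcal D_n$ and satisfy the LDP with rate function $I$. The following are equivalent.*

(i) *Conditions (A) and (B) hold.*

(ii) *$J$ is a rate function, and $f_n(Z_n')$ satisfies the LDP with rate function $J$ whenever $Z_n'$ is $\mathcal D_n$-valued and satisfies the LDP with rate function $I$.*

(iii) *For every perturbation $Z_n'$ of $Z_n$, the sequence $f_n(Z_n')$ satisfies the LDP with some rate function, which may depend on the perturbation.*

**Remark 2.1.** (1) If $I(x)<\infty$, the lower bound for $Z_n$ forces $\operatorname{dist}(x,\mathcal D_n)\to0$. So $F(x)\ne\varnothing$ under (A). If moreover $F(x)=\{y\}$, then for each $\varepsilon>0$ there is $\eta>0$ with $f_n(\mathcal D_n\cap B(x,\eta))\subset B(y,\varepsilon)$ for large $n$, since otherwise (A) would produce a second point of $F(x)$. Hence, under (A), condition (B) follows from

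**(B′)** If $J(y)<\infty$, there are $x_j$ with $F(x_j)=\{y_j\}$, $y_j\to y$ and $\limsup_jI(x_j)\le J(y)$.

(2) Theorem 2.1 of Gao and Zhao (2011), which extends a result of Arcones (2003), assumes that $f_n(x_n)\to f(x)$ whenever $x_n\in\mathcal D_n$ and $x_n\to x\in\{I<\infty\}$. By (1), a subsequence converging to $x$ can be completed to such a sequence. So (A) holds, $F=\{f\}$ on $\{I<\infty\}$, and (B′) is immediate.

(3) Formula (2.1) and conditions (A) and (B′) are modeled on Garcia (2004), and the implication (i)$\Rightarrow$(ii) develops his approach. The new points are the converse and condition (B), in which $u_n$ may move with $n$. For weak convergence, a characterization in the same spirit is due to Topsøe (1967).

## 3. Delta method without differentiability

### 3.1. General maps

Let $\mathcal X,\mathcal Y$ be metrizable topological linear spaces, $\Phi:\mathcal D_\Phi\subset\mathcal X\to\mathcal Y$ and $\theta\in\mathcal D_\Phi$. Let $X_n$ take values in $\mathcal D_\Phi$. For $r_n\to\infty$ and $s_n>0$, put
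$$Z_n=r_n(X_n-\theta),\qquad f_n(h)=s_n\bigl(\Phi(\theta+h/r_n)-\Phi(\theta)\bigr),\qquad Y_n=f_n(Z_n),$$
with $\mathcal D_n=r_n(\mathcal D_\Phi-\theta)$. Thus $Y_n=s_n(\Phi(X_n)-\Phi(\theta))$. We write $D\Phi(h)$ for $F(h)$. When $s_n=r_n$, this is the contingent derivative [Aubin and Frankowska (1990)] taken along $1/r_n$.

A perturbation of $X_n$ is a sequence $X_n'=\theta+Z_n'/r_n$, where $Z_n'$ is a perturbation of $Z_n$. In a normed space it changes $X_n$ by at most a deterministic $o(1/r_n)$.

**Theorem 3.1 (Exact delta method).** *Suppose that $Z_n$ satisfies the LDP with rate function $I$. If (A) and (B) hold, then $Y_n$ satisfies the LDP with rate function*
$$J(y)=\inf\{I(h):y\in D\Phi(h)\}.\tag{3.1}$$
*Conversely, if $s_n(\Phi(X_n')-\Phi(\theta))$ satisfies some LDP for every perturbation $X_n'$, then (A) and (B) hold.*

*Furthermore, let $\Psi:\mathcal X\to\mathcal Y$ be continuous. The probabilities*
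$$P^*\bigl(f_n(Z_n')-\Psi(Z_n')\notin B(0,\delta)\bigr)$$
*are negligible for all $\delta>0$ and all perturbations if and only if (A) holds and $D\Phi=\{\Psi\}$ on $\{I<\infty\}$.*

*Proof.* The first two assertions are Theorem 2.1. For the last, apply that theorem to $f_n-\Psi$. Condition (A) is unchanged and the cluster sets become $D\Phi(h)-\Psi(h)$. The stated negligibility is the LDP with the rate function equal to $0$ at the origin and $\infty$ elsewhere. It therefore implies (A), and by (2.1) it implies that the cluster sets are $\{0\}$ on $\{I<\infty\}$. Conversely, these two properties give (B′) and hence that LDP. ∎

By Remark 2.1(2), Theorem 3.1 contains both parts of the delta method of Gao and Zhao.

### 3.2. Lipschitz maps

For Lipschitz maps the criterion is geometric, and the converse needs no perturbations.

**Theorem 3.2.** *Let $\mathcal X,\mathcal Y$ be normed spaces, and let $\Phi$ be defined and Lipschitz near $\theta$. Suppose that $s_n=r_n$, $r_{n+1}/r_n\to1$, and $Z_n$ satisfies the LDP with a rate function such that $I(ch)=c^2I(h)$ for $c>0$. Put $K=\{I\le1/2\}$ and*
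$$M_t=t^{-1}\bigl(\Phi(\theta+tK)-\Phi(\theta)\bigr).$$
*Then $Y_n$ satisfies an LDP if and only if $M_t$ converges in Hausdorff distance to a compact set $M$ as $t\downarrow0$. The rate function is then $\inf\{c^2/2:c>0,\ y\in cM\}$.*

*Proof.* Let $\ell>0$ be a Lipschitz constant. On each bounded set, $f_n$ is $\ell$-Lipschitz for large $n$.

Suppose that $M_t\to M$. We have $K_{c^2/2}=cK$ and $f_n(cK)=cM_{c/r_n}\to cM$. With the Lipschitz bound, this gives (A) and $D\Phi(cK)\subset cM$. If $y\in cM$, there are $u_n\in cK$ with $f_n(u_n)\to y$, and $y\in D\Phi(h)$ for any cluster point $h$ of $u_n$. So $D\Phi(cK)=cM$, which identifies (3.1). The same points $u_n$ give (B) with $\eta=\varepsilon/(2\ell)$.

Conversely, let $Y_n$ satisfy the LDP with rate function $J^*$, and put $M=\{J^*\le1/2\}$. Fix $\varepsilon>0$.

Suppose that $f_{n_k}(h_k)\notin M^{2\varepsilon}$ with $h_k\in K$. We may assume $h_k\to h\in K$. Then $f_{n_k}$ maps a fixed ball around $h$ outside $M^\varepsilon$ for large $k$. The lower bound for $Z_n$ and the upper bound for $Y_n$ show that the infimum of $J^*$ outside $M^\varepsilon$ is at most $1/2$. This is impossible, because that infimum is attained.

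Next suppose that $y\in M$ and $\operatorname{dist}(y,f_n(K))\ge2\varepsilon$ for infinitely many $n$. For large such $n$, $Y_n\in B(y,\varepsilon)$ implies $Z_n\notin K^{\varepsilon/\ell}$. The infimum of $I$ outside $K^{\varepsilon/\ell}$ exceeds $1/2$, which contradicts the lower bound for $Y_n$ at $y$.

Since $M$ is compact, these two facts give $M_{1/r_n}\to M$. The Hausdorff distance between $M_t$ and $M_{t'}$ is at most $2\ell\,|1-t'/t|\max_K\|h\|$. As $r_{n+1}/r_n\to1$, it follows that $M_t\to M$. ∎

For real-valued $\Phi$, the set $M_t$ is an interval, so only its two endpoints need converge. For example, let $I(h)=|h|^2/2$ on $\mathbb R^2$, $\theta=0$ and $\Phi(x)=x_1\cos\log|x|+x_2\sin\log|x|$. Then $M_t=[-1,1]$ and $J(y)=y^2/2$, although $\Phi$ has no directional derivative in any nonzero direction.

### 3.3. Definable maps

When (A) or (B) fails, more must be known about $Z_n$ than its rate function. We now take $\mathcal X=\mathbb R^d$, $\Phi:\mathbb R^d\to\mathbb R^m$, and use the following condition. It is verified for sample means in Section 4.1.

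**(D)** The random vectors $Z_n$ satisfy the LDP with a finite continuous rate function $I$. They can be coupled with vectors $\tilde Z_n$ so that $P(|Z_n-\tilde Z_n|>\tau_n)\le\tau_n$ for a negligible $\tau_n>0$. The vector $\tilde Z_n$ has a density $p_n$, and $\lambda_n^{-1}\log p_n\to-I$ uniformly on compact sets.

"Definable" refers to an o-minimal structure on the real field; see van den Dries (1998) and van den Dries and Miller (1996). The structure is *polynomially bounded* if each definable function of one variable grows at most polynomially. The semialgebraic sets and the globally subanalytic sets are examples. We use the following facts from these references.

- **(O1)** First-order constructions preserve definability. Definable sets are Borel and have boundaries of Lebesgue measure zero. A definable map on $\mathbb R^d$ is continuous on an open set of full measure.
- **(O2)** A definable function of one variable is eventually monotone, both at $0+$ and at $\infty$.
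- **(O3)** The number of connected components is bounded over a definable family of sets.
- **(O4)** If the structure is polynomially bounded and $\beta(s,t)$ is definable, there is a finite set $E\subset\mathbb R$ with the following property. For each $s$, either $\beta(s,t)=0$ for all small $t>0$, or $\beta(s,t)\sim ct^e$ as $t\downarrow0$ for some $c\ne0$ and $e\in E$.

Adjoining the exponential function to an o-minimal structure preserves o-minimality [Speissegger (1999)].

Part (a) of the next lemma is a simple variant of volume estimates of Comte, Lion and Rolin (2000) and Maříková and Walsberg (2015). Part (b) is a standard tube bound; compare Yomdin and Comte (2004). We include short proofs.

**Lemma 3.1.** *Let $\{A_s\}$ be a definable family of subsets of $[0,1]^d$.*

(a) *There is a definable function $\beta$ with values in $[0,1]$ such that, for all $\alpha\in(0,1)$,*
$$\beta(s)\le\operatorname{vol}(A_s)\le(1-\alpha)^{1-d}\beta(s)^\alpha.$$

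(b) *There is a constant $C$ such that $\operatorname{vol}\{x:\operatorname{dist}(x,\partial A_s)\le\tau\}\le C\tau$ for all $s$ and $\tau\in(0,1]$.*

*Proof.* (a) For $d=1$, take $\beta$ to be the length, which is definable by (O3). For $d>1$, let $b(s,u)$ be the function given by induction for the sections $\{v:(u,v)\in A_s\}$, $u\in[0,1]$. Define
$$\beta(s)=\sup_{0<z\le1}z\cdot\operatorname{length}\{u:b(s,u)\ge z\}.$$
This function is definable, and $\beta(s)\le\int b(s,u)\,du\le\operatorname{vol}(A_s)$. The upper bound follows from Fubini's theorem, the induction hypothesis and
$$\int_0^1b(s,u)^\alpha du\le\int_0^1\alpha z^{\alpha-1}\min\{1,\beta(s)/z\}\,dz\le\frac{\beta(s)^\alpha}{1-\alpha}.$$

(b) Since $\partial A_s$ is null, some cubic grid of mesh $\tau$ has no vertex in it. For a closed grid cube meeting $\partial A_s$, choose a face of least dimension that meets $\partial A_s$, possibly the cube itself. This face has dimension at least one, and its relative boundary misses $\partial A_s$. It therefore contains a whole component of $\partial A_s\cap H$, where $H$ is its affine hull.

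There are $O(\tau^{1-d})$ such subspaces $H$ meeting $[0,1]^d$. Each contributes a bounded number of components by (O3), and each component lies in at most $2^d$ cubes. Hence $O(\tau^{1-d})$ cubes meet $\partial A_s$. These cubes and their neighbors cover the tube. ∎

No growth condition will be placed on $\Phi$, so we work in $\overline{\mathbb R}^m=[-\infty,\infty]^m$. We identify this space with $[-1,1]^m$, including its metric, through $y_i\mapsto y_i/(1+|y_i|)$. For $x\in\mathbb R^d$, $y\in\overline{\mathbb R}^m$ and $0<\delta\le1/2$, put
$$A_n=\{h\in B(x,\delta):f_n(h)\in B(y,\delta)\},\qquad \chi_\delta(x,y)=-\lim_n\frac{\log\operatorname{vol}(A_n)}{\lambda_n},\tag{3.2}$$
and $\chi=\lim_{\delta\downarrow0}\chi_\delta=\sup_\delta\chi_\delta$.

**Theorem 3.3 (Delta method for definable maps).** *Assume (D). Let $\Phi$ be any definable map, and let $r_n,s_n,\lambda_n$ be the values at $n$ of positive definable functions. Then the limits (3.2) exist in $[0,\infty]$, and $Y_n$ satisfies the LDP in $\overline{\mathbb R}^m$ with rate function*
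$$\inf_{x\in\mathbb R^d}\{I(x)+\chi(x,y)\}.\tag{3.3}$$

*Proof.* Adjoin the exponential function and regard $n$ as a real parameter. After a translation, Lemma 3.1(a) applies to the sets $A_n$. By (O2), $-\lambda_n^{-1}\log\beta(n)$ has a limit in $[0,\infty]$. Letting $\alpha\uparrow1$ in the lemma shows that (3.2) exists and equals this limit.

The rest of the proof uses only (D), the existence of (3.2), and the fact that the sets $A_n$ belong to one definable family.

Suppose that $|Z_n-\tilde Z_n|\le\tau_n$ and exactly one of these two points lies in $A_n$. Then $\tilde Z_n$ is within $\tau_n$ of $\partial A_n$. By Lemma 3.1(b), for large $n$,
$$|P(Z_n\in A_n)-P(\tilde Z_n\in A_n)|\le\tau_n+C\tau_n\sup_{B(x,2)}p_n,$$
and the right side is negligible. Integrating $p_n$ over $A_n$, we find that the lower and upper limits of $\lambda_n^{-1}\log P(Z_n\in A_n)$ lie between
$$-\sup_{B(x,\delta)}I-\chi_\delta(x,y)\qquad\text{and}\qquad-\inf_{B(x,\delta)}I-\chi_\delta(x,y).$$
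Both bounds tend to $-I(x)-\chi(x,y)$ as $\delta\downarrow0$.

The event $\{Z_n\in A_n\}$ is the event $\{(Z_n,Y_n)\in B(x,\delta)\times B(y,\delta)\}$. By Theorem 4.1.11 of Dembo and Zeitouni (1998), $(Z_n,Y_n)$ satisfies the weak LDP with rate $I+\chi$. This sequence is exponentially tight, because $Z_n$ is and $\overline{\mathbb R}^m$ is compact. So the full LDP holds, with compact level sets (ibid., Lemma 1.2.18). Projection on the second coordinate gives (3.3). ∎

In a polynomially bounded structure, the dependence on the speed is explicit. Fix a rational $\gamma>0$ and put
$$g_t(h)=t^{-\gamma}\bigl(\Phi(\theta+th)-\Phi(\theta)\bigr),\qquad v_t(x,y,\delta)=\operatorname{vol}\{h\in B(x,\delta):g_t(h)\in B(y,\delta)\},$$
$$q(x,y)=\lim_{\delta\downarrow0}\lim_{t\downarrow0}\frac{\log v_t(x,y,\delta)}{\log t}\in[0,\infty].\tag{3.4}$$
By (O2), the radial limit $\Phi'(h)=\lim_{t\downarrow0}g_t(h)$ exists in $\overline{\mathbb R}^m$ for every $h$. By (O1), it is continuous on an open set $O$ of full measure. Let $\Gamma$ be the closure of $\{(h,\Phi'(h)):h\in O\}$.

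**Theorem 3.4.** *Let $\Phi$ be definable in a polynomially bounded structure. Then the limits (3.4) exist, the finite values of $q$ form a finite set $0=q_0<\dots<q_l$, and $\{q=0\}=\Gamma$.*

*Assume (D) and $\lambda_n^{-1}\log r_n\to\kappa\in[0,\infty]$. Then $r_n^\gamma(\Phi(X_n)-\Phi(\theta))$ satisfies the LDP in $\overline{\mathbb R}^m$ with rate function*
$$J_\kappa(y)=\min_{0\le j\le l}\{I_j(y)+\kappa q_j\},\qquad I_j(y)=\inf\{I(x):q(x,y)=q_j\},\tag{3.5}$$
*where $\infty\cdot0=0$. If $|\Phi(x)-\Phi(\theta)|=O(|x-\theta|^\gamma)$ near $\theta$, the LDP holds in $\mathbb R^m$.*

*Proof.* Apply Lemma 3.1(a) and (O4) with parameters $(x,y,\delta)$. They show that the inner limit $q_\delta$ in (3.4) exists and takes finitely many values. They also show that $q_\delta=0$ exactly when $\liminf_{t\downarrow0}v_t>0$, and that $q_\delta=\infty$ exactly when $v_t=0$ for small $t$. Since $q_\delta(x,y)$ is monotone in $\delta$, it equals $q(x,y)$ for small $\delta$.

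By Fatou's lemma, the lower and upper limits of $v_t$ lie between the volumes of
$$\{h\in B(x,\delta):\Phi'(h)\in B(y,\delta)\}\quad\text{and}\quad\{h\in B(x,\delta):\Phi'(h)\in B(y,2\delta)\}.$$
Each of these sets has positive volume if and only if it meets $O$. Hence $q(x,y)=0$ if and only if $(x,y)\in\Gamma$.

Now take $f_n=g_{1/r_n}$. By the first paragraph, (3.2) exists. It equals $\kappa q_\delta$ if $q_\delta<\infty$, and $\infty$ otherwise. The proof of Theorem 3.3 therefore applies and gives (3.5).

Under the growth condition, $q(x,y)<\infty$ implies $|y|\le C|x|^\gamma$. So $J_\kappa=\infty$ outside $\mathbb R^m$, and the LDP restricts to $\mathbb R^m$ [Dembo and Zeitouni (1998), Lemma 4.1.5]. ∎

## 4. Moderate deviations of estimators

From now on $a_n\to\infty$, $a_n/\sqrt n\to0$, $r_n=\sqrt n/a_n$ and $\lambda_n=a_n^2$.

### 4.1. Moderate deviations for functions of sample means

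Let $X_n$ be the mean of i.i.d. vectors $\xi_1,\dots,\xi_n$ in $\mathbb R^d$ with expectation $\theta$ and covariance $\Sigma$. We take $\Sigma$ nonsingular, restricting to the affine hull of the support if necessary. As in the usual delta method, we assume that the mean itself obeys the moderate deviation principle.

**(M)** $Z_n$ satisfies the LDP with rate function $I(x)=\frac12x^{\mathsf T}\Sigma^{-1}x$.

This holds for every $a_n$ if $Ee^{\varepsilon|\xi_1|}<\infty$ for some $\varepsilon>0$. See Ledoux (1992) for weaker tail conditions. Cramér's condition is

**(C)** $\limsup_{|s|\to\infty}|Ee^{is\cdot\xi_1}|<1$.

**Lemma 4.1.** *Assume (M). If $a_n^2=o(\log n)$, or if (C) holds, then (D) holds.*

*Proof.* We split off a block of bounded summands and treat it by tilting and Fourier inversion, as in Richter (1957). Take $\theta=0$ and put $b_n=\sqrt n\,a_n$. Let $\sigma_n=n^{1/4}$ in the first case and $\sigma_n=e^{-b_n}$ in the second. In both cases $\varepsilon_n=\sigma_n/b_n$ is negligible.

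*Step 1: the coupling.* Let $\mu_0$ be the law of $\xi_1$ conditioned to lie in a large ball, and let $p>0$ be the probability of that ball. If the ball is large enough, $\mu_0$ has a nonsingular covariance $\Sigma_0$ and, in the second case, satisfies (C).

Take the following independent variables: $\eta_i$ with law $\mu_0$; $\zeta_i$ with the law of $\xi_1$ conditioned to lie outside the ball (arbitrary if $p=1$); a binomial $(n,p)$ variable $\nu_n$; and a standard normal vector $G$. We may realize $Z_n$ by
$$b_nZ_n=\sum_{i\le\nu_n}\eta_i+\sum_{i\le n-\nu_n}\zeta_i.$$
With $N=\lfloor pn/2\rfloor$, define
$$V_n=\sum_{i\le N}(\eta_i-E\eta_1)+\sigma_nG,\qquad U_n=NE\eta_1+\sum_{N<i\le\nu_n}\eta_i+\sum_{i\le n-\nu_n}\zeta_i,$$
and $\tilde Z_n=(U_n+V_n)/b_n$. Then $U_n$ and $V_n$ are independent, and $\tilde Z_n=Z_n+\varepsilon_nG$ on $\{\nu_n\ge N\}$. The inequalities of Hoeffding and Chebyshev give
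$$P(|\tilde Z_n-Z_n|>\sqrt{\varepsilon_n})\le e^{-p^2n/2}+d\varepsilon_n.$$
This is the required coupling. In particular, $\tilde Z_n$ also satisfies the LDP with rate function $I$.

*Step 2: the density $k_n$ of $V_n/b_n$.* Let $\Lambda(u)=\log Ee^{u\cdot(\eta_1-E\eta_1)}$ and $\Lambda_n(u)=N\Lambda(u)+\sigma_n^2|u|^2/2$. Let $\psi_u$ be the characteristic function of $\mu_0$ after tilting by $u$ and centering. Put
$$\varphi_{n,u}(s)=\psi_u(s/\sqrt N)^Ne^{-\sigma_n^2|s|^2/(2N)}.$$
For every $u$, Fourier inversion under the tilted law gives
$$k_n(v)=\Bigl(\frac{b_n}{2\pi\sqrt N}\Bigr)^de^{\Lambda_n(u)-b_nu\cdot v}\int e^{-is\cdot(b_nv-\nabla\Lambda_n(u))/\sqrt N}\varphi_{n,u}(s)\,ds.\tag{4.1}$$
The first factor is of order $a_n^d=e^{o(\lambda_n)}$.

We claim that $\varphi_{n,u_n}(s)\to e^{-s^{\mathsf T}\Sigma_0s/2}$ in $L^1$ whenever $u_n\to0$. Since $\mu_0$ has bounded support, Taylor's formula gives pointwise convergence. It also gives $|\psi_u(s)|\le e^{-c|s|^2}$ for $|s|\le s_0$ and small $u$, with constants $c,s_0>0$. Dominated convergence thus handles $|s|\le s_0\sqrt N$. The remaining integral is
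$$N^{d/2}\int_{|s|>s_0}|\psi_{u_n}(s)|^Ne^{-\sigma_n^2|s|^2/2}ds.$$
In the first case it tends to zero because $\sigma_n^2=\sqrt n$. In the second case, (C) implies $\sup_{|s|\ge s_0}|\psi_0(s)|<1$, and the tilted laws converge to $\mu_0$ in total variation. The integral is then $O(N^{d/2}e^{-c'N+db_n})$ for some $c'>0$, and it tends to zero since $b_n=o(n)$. This proves the claim.

Let $v_n\to v$. Since $\sigma_n^2/N\to0$ and $b_n/N\to0$, the implicit function theorem gives a solution of $\nabla\Lambda_n(u_n)=b_nv_n$ with $u_n=(b_n/N)(\Sigma_0^{-1}v+o(1))$. Substituting it in (4.1), we obtain
$$\lambda_n^{-1}\log k_n(v)\to-p^{-1}v^{\mathsf T}\Sigma_0^{-1}v\quad\text{uniformly on compact sets.}\tag{4.2}$$
Take instead $u=(a_n/\sqrt n)v/|v|$, or $u=0$ if $v=0$. Then $\Lambda_n(u)=O(\lambda_n)$, and the integral in (4.1) is bounded uniformly in $v$. So for some $C$ and all large $n$,
$$k_n(v)\le e^{\lambda_n(C-|v|)},\qquad v\in\mathbb R^d.\tag{4.3}$$

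*Step 3: the density of $\tilde Z_n$.* Fix $x$ and $R>C+I(x)+1$. Use (4.2) for $|v|\le R$ and (4.3) for $|v|>R$. Uniformly over $|v-v'|\le2\delta$, this gives
$$k_n(v)\le e^{\lambda_n(\omega(\delta)+o(1))}k_n(v')+e^{\lambda_n(C-R)},$$
where $\omega(\delta)\to0$ as $\delta\downarrow0$. The density $p_n(z)=Ek_n(z-U_n/b_n)$ satisfies the same inequality.

Let $z_n\to x$. Apply the inequality to $(z_n,z')$ and to $(z',z_n)$, and average over $z'\in B(x,\delta)$. By the LDP and the continuity of $I$,
$$\lambda_n^{-1}\log P(\tilde Z_n\in B(x,\delta))\to-\inf_{B(x,\delta)}I>C-R.$$
Hence all limit points of $\lambda_n^{-1}\log p_n(z_n)$ are within $\omega(\delta)$ of $-\inf_{B(x,\delta)}I$. Letting $\delta\downarrow0$ gives $\lambda_n^{-1}\log p_n(z_n)\to-I(x)$. As $x$ and $z_n$ were arbitrary, the convergence is uniform on compact sets. ∎

**Theorem 4.1.** *Assume (M), and assume that $a_n^2=o(\log n)$ or that (C) holds.*

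(i) *If $\Phi$ is any definable map, and $a_n,s_n$ are given by definable functions of $n$, then $s_n(\Phi(X_n)-\Phi(\theta))$ satisfies the LDP in $\overline{\mathbb R}^m$ with rate function (3.3).*

(ii) *If $\Phi$ is definable in a polynomially bounded structure and $\log n/(2a_n^2)\to\kappa\in[0,\infty]$, then $r_n^\gamma(\Phi(X_n)-\Phi(\theta))$ satisfies the LDP in $\overline{\mathbb R}^m$ with rate function (3.5). For $a_n^2=o(\log n)$, this rate function is $\inf\{I(x):(x,y)\in\Gamma\}$.*

(iii) *If $m=\gamma=1$ in (ii), there are $c_j^\pm\in[0,\infty]$, not depending on $a_n$, such that*
$$J_\kappa(y)=\min_j\{c_j^\pm y^2+\kappa q_j\},\qquad 0<\pm y<\infty.$$

*Proof.* Parts (i) and (ii) follow from Lemma 4.1 and Theorems 3.3 and 3.4, because $\log r_n=\frac12\log n-o(a_n^2)$. For (iii), the identity $g_t(ch)=cg_{ct}(h)$ gives $q(cx,cy)=q(x,y)$ for $c>0$. Hence $I_j(cy)=c^2I_j(y)$. ∎

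The next two examples show that the scale $\sqrt{\log n}$ cannot be improved.

**Example 4.1.** Let $d=2$, $\theta=0$, let $\Sigma$ be the identity, and assume (M) and (C). Put
$$\Phi(x)=x_1+\frac{2x_1^3x_2}{x_1^4+x_2^2},\qquad\Phi(0)=0.$$
This function is continuous and has the linear Gâteaux derivative $h\mapsto h_1$. It is Hadamard differentiable tangentially to $\{h_2\ne0\}$, so $\sqrt n\,\Phi(X_n)$ is asymptotically standard normal.

With $\gamma=1$ and $\phi(s)=2s/(1+s^2)$, we have $g_t(h)=h_1\{1+\phi(h_2/(th_1^2))\}$ for $h_1\neq0$. Thus $q(x,y)=0$ exactly when $y=x_1$. Suppose that $y\ne x_1$. The bound
$$|g_t(h)-h_1|\le\min\{|h_1|,\,2t|h_1|^3/|h_2|\}$$
shows that $q\ge1$, and that $q=\infty$ unless $x_2=0$ and $|y-x_1|\le|x_1|$. In this remaining case, choose $s$ with $x_1(1+\phi(s))=y$. The points with $h_1$ near $x_1$ and $h_2/(th_1^2)$ near $s$ fill an area of order $t$, so $q=1$. Therefore
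$$J_\kappa(y)=\min\{y^2/2,\ y^2/8+\kappa\}.$$
The rate function is $y^2/2$ when $a_n^2=o(\log n)$, is nonconvex when $a_n^2\sim c\log n$, and is $y^2/8$ when $a_n^2/\log n\to\infty$. So the normal limit predicts it correctly only in the first range.

**Example 4.2.** Let $\xi_1$ have two independent coordinates, each uniform on $\{-1,1\}$. Let $\Phi(x)=x_1(1+\mathbf 1\{x_2=0\})$ and $s_n=r_n$. For odd $n$, $Y_n$ is the first coordinate of $Z_n$ and has rate function $y^2/2$. For even $n$, the second coordinate vanishes with probability of order $n^{-1/2}$. Hence, for $y>0$,
$$P(Y_n\ge y)\ge\exp\{-a_n^2(y^2/8+\kappa+o(1))\}.$$
If $\kappa<\infty$, these facts are incompatible with any LDP. So (C) cannot be dropped beyond the range $a_n^2=o(\log n)$.

### 4.2. Moderate deviations for minimum distance estimators

Let $X_n$ be any estimator with values in a Hilbert space, and let $\theta$ belong to a model $\Theta$. Assume that every $x$ has a nearest point in $\Theta$, and let $\Phi(x)$ be an arbitrary choice of one. We suppose that $\Theta$ has a tangent set $T$ in the following sense.

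**(T)** Each point of $T$ is a limit of points $y_n\in r_n(\Theta-\theta)$. Each bounded sequence $y_k\in r_{n_k}(\Theta-\theta)$ has a subsequence converging to a point of $T$.

In $\mathbb R^d$ this follows from Chernoff regularity, the assumption used for limit laws by Geyer (1994). Let $P_T(x)$ be the set of nearest points to $x$ in $T$.

**Theorem 4.2.** *Assume (T). Let $Z_n$ satisfy the LDP with a convex rate function $I$ that is finite on $T$. Then $r_n(\Phi(X_n)-\theta)$ satisfies the LDP with rate function $\inf\{I(x):y\in P_T(x)\}$.*

*Proof.* With $s_n=r_n$, the point $f_n(h)$ is nearest to $h$ in $r_n(\Theta-\theta)$. This set contains $0$, so $\|f_n(h)\|\le2\|h\|$. Condition (T) now gives (A) and $D\Phi(x)\subset P_T(x)$.

Let $I(x)<\infty$, $y\in P_T(x)$ and $x_\varepsilon=(1-\varepsilon)x+\varepsilon y$ with $0<\varepsilon<1$. If $z\in P_T(x_\varepsilon)$, then
$$\|x-y\|\le\|x-z\|\le\|x-x_\varepsilon\|+\|x_\varepsilon-z\|\le\|x-y\|.$$
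Equality throughout forces $z=y$. Also $I(x_\varepsilon)\le(1-\varepsilon)I(x)+\varepsilon I(y)<\infty$, so $D\Phi(x_\varepsilon)=\{y\}$ by Remark 2.1(1). Letting $\varepsilon\downarrow0$ and minimizing over $x$ identifies (3.1) and proves (B′). Theorem 3.1 completes the proof. ∎

**Remark 4.1.** In $\mathbb R^d$ with $I$ finite, a Hadamard derivative would be continuous and equal to $y$ at each $x_\varepsilon$. Then $P_T$ would be single-valued, and $T$ would be convex by the Bunt–Motzkin theorem. So the Hadamard delta method never applies when $T$ is nonconvex. This is the case for the best $k$-sparse fit when $k<d$ and $\theta$ has fewer than $k$ nonzero coordinates.

For an infinite-dimensional example, let $X_n$ be the empirical distribution function of a sample from $G_0$, viewed in $L^2(w)$ for a finite measure $w$. By Wu (1994) and contraction, $Z_n$ satisfies the LDP with a convex rate function such that $I(c(G-G_0))\le c^2\chi^2(G\|G_0)/2$. Let $\mathcal G\subset L^2(w)\setminus\{G_0\}$ be a compact family of distribution functions with finite $\chi^2$-divergence from $G_0$. The contamination model $\{(1-\pi)G_0+\pi G:0\le\pi\le1,\ G\in\mathcal G\}$ satisfies (T) with $T=\{c(G-G_0):c\ge0,\ G\in\mathcal G\}$. Theorem 4.2 thus covers its Cramér–von Mises fit.

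## 5. Application: Wald tests of singular hypotheses

Consider the hypothesis $H_0:g(\theta)=0$, where $g$ is real analytic on $\mathbb R^d$ and not identically zero. Let $X_n$ be any estimator satisfying (M) with $\Sigma=\Sigma(\theta)$, where $\Sigma(\cdot)$ is continuous and positive definite. The Wald statistic is
$$W_n=\frac{n\,g(X_n)^2}{\nabla g(X_n)^{\mathsf T}\Sigma(X_n)\nabla g(X_n)},$$
taken to be $0$ if the denominator vanishes.

Under $H_0$, let $g_k$ be the first nonzero homogeneous term of $g$ at $\theta$, and let $k\ge1$ be its degree. In general the limit law of $W_n$ depends on $g_k$ and $\Sigma$ [Drton and Xiao (2016)]. For monomials it is $\chi_1^2/k^2$ [Pillai and Meng (2016)]. The moderate deviations depend only on $k$.

**Theorem 5.1.** *Under $H_0$, $W_n/a_n^2$ satisfies the LDP on $[0,\infty)$ with rate function $k^2w/2$. In particular, for $c>0$,*
$$\lim_{n\to\infty}a_n^{-2}\log P(W_n\ge ca_n^2)=-k^2c/2.$$

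*Proof.* After an affine change of variables, $\theta=0$ and $\Sigma(0)$ is the identity. Write $W_n=n\Phi(X_n)^2$ with $\Phi\ge0$, and take $s_n=r_n$. We first show that
$$\limsup_{x\to0}\Phi(x)/|x|\le1/k,\tag{5.1}$$
which is a form of the inequality of Bochnak and Łojasiewicz (1971).

If (5.1) fails, then for some $k'<k$ the semianalytic set $\{x:|x||\nabla g(x)|<k'|g(x)|\}$ accumulates at $0$. By the curve selection lemma, it contains an analytic arc $x(t)=t^iu+O(t^{i+1})$ for small $t>0$, with $u\ne0$ and $i\ge1$. Along this arc $g(x(t))=bt^j+O(t^{j+1})$, with $b\ne0$ and $j\ge ki$. Differentiating in $t$ gives
$$|x(t)||\nabla g(x(t))|\ge(j/i+o(1))\,|g(x(t))|,$$
a contradiction.

By (5.1), condition (A) holds and $D\Phi(h)\subset[0,|h|/k]$. Let $v$ maximize $|g_k|$ on the unit sphere. The Lagrange condition and Euler's identity give $\nabla g_k(v)=kg_k(v)v\ne0$. By Taylor expansion, $D\Phi(cv)=\{c/k\}$ for $c>0$, and (5.1) gives the same for $c=0$. Therefore (3.1) equals $k^2y^2/2$ for $y\ge0$, and (B′) holds with $x_j=kyv$. Apply Theorem 3.1 and square. ∎

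Here $\Phi$ need not be Hadamard differentiable. For $g(x)=x_2^2-x_1^3$ and identity covariance, its radial derivative is $|h_2|/2$ if $h_2\ne0$ and $|h_1|/3$ if $h_2=0$. Theorem 5.1 shows that the test rejecting when $W_n\ge ca_n^2$ has Type I error exponent at least $c/2$ at every point of $H_0$. At singular points the exponent is at least $2c$.

## 6. Concluding remarks

Conditions (A) and (B) cannot be weakened in any delta method that uses only the LDP of the underlying estimator. A single-valued Hadamard-type derivative is what makes the remainder exponentially negligible, but the LDP itself needs much less.

For definable functions of sample means, even (A) and (B) can be dispensed with. The rate function then contains a volume term. For semialgebraic maps this term matters only from the scale $\sqrt{\log n}$ onward, where it can separate the moderate deviations from the limit law. Theorems 3.3 and 3.4 are finite-dimensional, and we do not know an analogue for general functionals of an empirical process.

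## Appendix: Proof of the exact contraction principle

Steps 1–3 prove (i)$\Rightarrow$(ii). In these steps $Z_n'$ is any $\mathcal D_n$-valued sequence satisfying the LDP with rate function $I$.

*Step 1: $J$ has compact level sets.* Let $J(y_j)\le L$. Choose $x_j$ with $y_j\in F(x_j)$ and $I(x_j)\le L+1/j$. Then choose increasing $n_j$ and $x_j'\in\mathcal D_{n_j}$ such that $x_j'$ is within $1/j$ of $x_j$ and $f_{n_j}(x_j')$ is within $1/j$ of $y_j$. Along a subsequence, $x_j\to x\in K_L$. By (A), along a further subsequence, $f_{n_j}(x_j')\to y\in F(x)$. Along it $y_j\to y$, and $J(y)\le L$.

*Step 2: the upper bound.* Let $C$ be closed and $0\le L<\inf_CJ$. There is $\eta>0$ such that $f_n(\mathcal D_n\cap K_L^\eta)$ misses $C$ for all large $n$. Otherwise we could find $x_k\in\mathcal D_{n_k}$ with $x_k\to x\in K_L$ and $f_{n_k}(x_k)\in C$. Then (A) would give $y\in C\cap F(x)$, so that $J(y)\le L$, a contradiction. Consequently
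$$\limsup_n\lambda_n^{-1}\log P^*(f_n(Z_n')\in C)\le\limsup_n\lambda_n^{-1}\log P^*(Z_n'\notin K_L^\eta)\le-L.$$
Let $L\uparrow\inf_CJ$.

*Step 3: the lower bound.* Let $J(y)<\infty$, $\varepsilon>0$ and $L=J(y)+\varepsilon$. Take $\eta$ and $u_n$ from (B). Cover $K_L$ by finitely many balls $B(v_i,\eta/2)$ with $v_i\in K_L$. Each $B(u_n,\eta)$ contains one of them. So for large $n$,
$$P_*(f_n(Z_n')\in B(y,\varepsilon))\ge\min_iP_*(Z_n'\in B(v_i,\eta/2))\ge e^{-\lambda_n(L+o(1))}.$$
Letting $\varepsilon\downarrow0$ gives the lower bound for every open set containing $y$.

*Step 4: (ii)$\Rightarrow$(iii).* It suffices to check that a perturbation $Z_n'$ satisfies the LDP with rate function $I$. Fix $\eta>0$. For large $n$, $Z_n\in B(x,\eta)$ implies $Z_n'\in B(x,2\eta)$, and $Z_n'\in C$ implies $Z_n\in\overline{C^\eta}$. For closed $C$, compactness of the level sets gives $\inf_{\overline{C^\eta}}I\uparrow\inf_CI$ as $\eta\downarrow0$. Both bounds follow.

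Steps 5–7 prove (iii)$\Rightarrow$(i).

*Step 5: all perturbations give the same rate function.* Let $J^*$ be the rate function of $f_n(Z_n)$, and let $Z_n'$ be a perturbation. The sequence equal to $Z_n$ for even $n$ and to $Z_n'$ for odd $n$ is also a perturbation, so its image satisfies an LDP. A rate function is determined by any subsequence, as one sees by applying the two bounds to small balls and using lower semicontinuity. Comparing even and odd $n$ shows that $f_n(Z_n')$ has rate function $J^*$.

*Step 6: (A) holds and $J^*\le J$.* Let $x_k\in\mathcal D_{n_k}$, $x_k\to x$ and $I(x)<\infty$. Put $y_k=f_{n_k}(x_k)$. By a diagonal argument, there are $\eta_n\downarrow0$ with
$$\liminf_n\lambda_n^{-1}\log P_*(Z_n\in B(x,\eta_n))\ge-I(x).$$
Let $\pi_{n_k}$ send $\mathcal D_{n_k}\cap B(x,\eta_{n_k})$ to $x_k$. At all other points, and for all other $n$, let $\pi_n$ be the identity. This defines a perturbation.

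Let $C_j$ be the closure of $\{y_k:k\ge j\}$. By Step 5, the upper bound for the perturbed sequence gives $\inf_{C_j}J^*\le I(x)$. The compact sets $C_j\cap\{J^*\le I(x)\}$ are therefore nonempty. They decrease, so they have a common point $y$. This point is a cluster point of $y_k$, which proves (A). If $y_k$ converges, its limit is $y$, and $J^*(y)\le I(x)$. Hence $J^*\le J$.

*Step 7: (B) holds.* Suppose that (B) fails for some $y$ and $\varepsilon$, and put $L=J(y)+\varepsilon$. Then there are $n_k$ such that every ball $B(u,1/k)$ with $u\in K_L$ contains a point of $\mathcal D_{n_k}$ that $f_{n_k}$ maps outside $B(y,\varepsilon)$. Using a finite $1/k$-net of $K_L$, we obtain finite sets $E_k\subset\mathcal D_{n_k}$ with
$$K_L\subset E_k^{2/k},\qquad f_{n_k}(E_k)\cap B(y,\varepsilon)=\varnothing.$$
By another diagonal argument, there are $\eta_n\downarrow0$ with
$$\limsup_n\lambda_n^{-1}\log P^*(Z_n\notin K_L^{\eta_n})\le-L.$$
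Let $\pi_{n_k}$ send each point of $\mathcal D_{n_k}\cap K_L^{\eta_{n_k}}$ to a nearest point of $E_k$, breaking ties in a fixed order. Otherwise let $\pi_n$ be the identity. Points move by at most $\eta_{n_k}+2/k$, so $Z_n'=\pi_n(Z_n)$ is a perturbation.

For $n=n_k$, the event $f_n(Z_n')\in B(y,\varepsilon)$ implies $Z_n\notin K_L^{\eta_n}$. By Step 5, the lower bound for $f_n(Z_n')$ now gives $J^*(y)\ge L>J(y)$. This contradicts Step 6. ∎
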